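# The one-third law for congestion collapse under threshold overload control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two underloaded many-server pools help each other under a threshold rule, and a customer served in the other pool is served at relative speed μ. We show that μ = 1/3 is the exact boundary of safety. If μ ≥ 1/3, every threshold control has a globally stable fluid limit, and the steady state concentrates at the uncongested point. If μ < 1/3, the FQR-ART control of Perry and Whitt collapses *in steady state* on an open set of parameters. There the stationary laws converge to a congested limit cycle, although the uncongested point is the unique fluid equilibrium and is asymptotically stable. Without abandonment the system is unstable. We also settle the Perry–Whitt bistability conjecture. It is false as stated, and for release thresholds up to 1/8 we determine its exceptional set exactly.

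## 1. Introduction

### 1.1 The model

There are two pools of n servers and two customer classes. Each class arrives as a Poisson process of rate λn, with 0 < λ < 1. Service is exponential and non-preemptive, with rate 1 in the customer's own pool and rate μ ∈ (0,1) in the other pool. Waiting customers abandon at rate θ ≥ 0. We write c = 1−μ and let Q₁, Q₂ be the queue lengths.

An *event* is an arrival, a service completion or an abandonment. After each event a Markov control starts at most one service. A *transfer* is the start of a service in the other pool. A *threshold control* with activation threshold κ, where κn ≥ 3, is any control satisfying the following.

* **(C1)** No server is left idle while its own queue is nonempty.
* **(C2)** A class-2 customer is transferred only if Q₂−Q₁ ≥ κn, and symmetrically.

The *FQR-ART control* [1, 2] with release threshold τ ∈ (0,1) also satisfies:

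* **(C3)** When both queues are nonempty, a pool-1 server who becomes free takes a class-2 customer if and only if Q₂−Q₁ > κn and pool 2 holds at most τn class-1 customers, and symmetrically.

Our results hold for every way of completing this rule when a queue is empty, including the spare-capacity rule of [1].

Let nxᵢ be Qᵢ minus the number of idle servers in pool i. Let na be the number of class-2 customers in pool 1, and nb the number of class-1 customers in pool 2. The state is X = (x₁,x₂,a,b), and we put Δ = x₂−x₁. The uncongested point is

$$x^*=(\lambda-1,\lambda-1,0,0).$$

For θ > 0 the chain has a unique stationary law πₙ. Under πₙ, comparison with an M/M/∞ queue shows that Q₁+Q₂ is stochastically smaller than a Poisson variable of mean 2n/θ.

### 1.2 What was known

Perry and Whitt [1] studied this model under the assumptions θ < μ and λ ≤ 1−τ. Statement numbers below refer to their arXiv version. They showed that x* is the unique fluid equilibrium, that it is asymptotically stable, and that periodic fluid solutions exist for some parameters. They analysed a simplified system through a monotone one-dimensional map. On the long-run behaviour of the actual model they made two statements.

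* **Conjecture 5.1:** every endlessly oscillating fluid solution converges to a unique periodic orbit.
* **Theorem D.2:** πₙ ⇒ δ_{x*}, even when periodic orbits exist. Collapse would then be only a long transient.

I know of no later resolution of the conjecture, and of no sharp criterion for collapse.

In other models, metastability between several equilibria is classical [3, 4]. Limits of stationary laws are invariant for the fluid dynamics and can be carried by limit cycles [5]. Coherent oscillations occur in closed mean-field networks [6]. In many-server systems, load balancing can make the fluid equilibrium locally unstable [7]. Here the equilibrium is both unique and stable, so the fluid dynamics alone cannot identify the steady state.

### 1.3 Results

**Theorem 1 (safety).** Consider any threshold control.

(a) Let μ ≥ 1/3 and fix λ < 1, θ > 0, κ > 0. Every fluid limit converges to x*, and πₙ ⇒ δ_{x*}.

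(b) Let μ > 1/3 and θ > 0. For every n,
$$E_{\pi_n}[n(a+b)]\le \frac{2\lambda n}{(3\mu-1)(\kappa n-2)}.$$

(c) Let μ > 1/3 and θ = 0. The chain is positive recurrent if (1−λ)(κn−2) > 2/(3μ−1).

**Theorem 2 (collapse in steady state).** For each μ < 1/3 there are τ₀, C > 0 such that the following holds under FQR-ART whenever
$$\tau\le\tau_0,\qquad \max(\kappa,\theta,1-\lambda)\le\tau^{2/3},\qquad n\ge\tau^{-1.9}.$$

(a) If θ = 0, the chain has no stationary distribution.

(b) If θ > 0, then
$$\pi_n\big(Q_1\ge n/2,\ Q_2\ge n/2\big)\ge 1-e^{-n\sqrt\tau/C},$$
and the long-run fraction of customers who abandon is at least √τ/C.

(c) Fix such λ, θ, κ, τ > 0 and let n → ∞. The stationary process converges in law to the outer cycle of Theorem 3, started at a uniformly random phase. The limiting abandonment fraction is at least 1/(C log(1/τ)).

Theorem 2 covers parameters satisfying all the assumptions of [1], so Theorem D.2 there is false. Its proof assumes that a sample path of a stationary process cannot be strictly monotone on an interval. A cycle with a random phase is a counterexample.

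**Corollary (the one-third law).**

(i) Under FQR-ART, πₙ ⇒ δ_{x*} for all λ < 1 and all θ, κ, τ > 0 if and only if μ ≥ 1/3.

(ii) Take θ = 0 and the Halfin–Whitt scaling (1−λ, κ, τ) = (β₁, β₂, β₃)/√n, with all βᵢ > 0. If μ > 1/3 and β₁β₂ > 2/(3μ−1), the system is stable for all large n. If μ < 1/3, it is unstable for all large n, whatever the βᵢ.

The constant has a simple origin. Closing a gap h between the queues takes h/2 transfers. Each transfer costs the helping pool 1/μ−1 extra service times. The gap therefore reappears, reversed, with size h(1−μ)/(2μ). This exceeds h exactly when μ < 1/3.

We turn to the conjecture. While both queues are positive, the switching fluid model of [1] is

$$\Delta'=-\theta\Delta+c(b-a)-2u+2v,\qquad a'=-\mu a+u,\qquad b'=-\mu b+v, \tag{1}$$

where u = (1−ca)·1{Δ>κ, b≤τ} and v = (1−cb)·1{Δ<−κ, a≤τ}, together with

$$(x_1+x_2)'=2(\lambda-1)-\theta(x_1+x_2)+c(a+b). \tag{2}$$

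As in [1, §3], start (1) at Δ = D > κ, b = τ, a = α ∈ [0,τ). The solution *completes a half-cycle* if a > τ when Δ reaches κ, and Δ < −κ when a next returns to τ. It is then at the mirror image of another such starting point. The solution is *endless* if it completes all its half-cycles. A *cycle* is a periodic endless solution.

Equation (2) is linear and stable. Each cycle therefore extends to a unique periodic solution of (1)–(2), and convergence to a cycle extends in the same way. The endless oscillations of [1] are the endless solutions whose queues stay positive.

**Theorem 3 (the oscillations).** Let 0 < θ < μ and κ > 0. Let κ_c = sup K, where K is the explicit function (8), which depends only on μ, θ, τ.

(a) Every endless solution converges to a mirror-symmetric cycle. Cycles exist if and only if κ ≤ κ_c. If κ < κ_c there are at least two.

(b) Let τ ≤ 1/8. There is exactly one cycle if κ = κ_c. If κ < κ_c there are exactly two: an unstable *inner* cycle and an asymptotically stable *outer* cycle. In that case, for each α there is a number D*(α) such that the solution

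* is not endless if D < D*(α);
* converges to the inner cycle if D = D*(α);
* converges to the outer cycle if D > D*(α).

(c) For every μ < 1/3 there is a nonempty open set of (λ,θ,κ,τ), satisfying the assumptions of [1], on which both cycles have strictly positive queues.

By (c), Conjecture 5.1 is false. By (b), the convergence it predicts holds for κ < κ_c off a single hypersurface. The condition τ ≤ 1/8 follows from the assumption λ ≤ 1−τ whenever λ ≥ 7/8. I have not proved the exact count for larger τ.

The proof of Theorem 2 compares the costs of entering and leaving the oscillation, in the spirit of Freidlin and Wentzell [8]. The rates are discontinuous, so we estimate these costs directly. The convergence argument for Theorem 3 uses an idea from the theory of monotone planar maps [9].

## 2. The basic equations

Let nU(t) and nV(t) count the transfers of class 2 and class 1 respectively. Put g(x) = θx for x ≥ 0 and g(x) = x for x < 0. Under any threshold control,

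$$\begin{aligned}
dx_1&=(\lambda-1-g(x_1)+ca)\,dt+dU-dV+dM_1, & da&=-\mu a\,dt+dU+dM_3,\\
dx_2&=(\lambda-1-g(x_2)+cb)\,dt-dU+dV+dM_2, & db&=-\mu b\,dt+dV+dM_4 .
\end{aligned}\tag{3}$$

Each Mᵢ is a signed sum of compensated event counts, divided by n.

We view a transition as an event followed by a possible transfer. Just before a class-2 transfer, pool 1 has at least one idle server and pool 2 has at most one. So (C2) gives Δ ≥ κ at that moment. The transfer lowers Δ by 2/n and raises a by 1/n.

A *fluid limit* is a subsequential limit as n → ∞, with fixed parameters and tight initial states. Jumps are O(1/n) and rates are O(n) on bounded sets. The processes are therefore tight, and their limits are locally Lipschitz and satisfy (3) with M = 0. In a limit, U increases only when Δ ≥ κ, and V only when Δ ≤ −κ. For θ > 0 each limit path is bounded, and hence globally Lipschitz.

## 3. Proof of Theorem 1

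**(a)** Transfers do not change |Δ|+2(a+b). Since c−2μ = 1−3μ, every fluid limit satisfies, almost everywhere,

$$\big(|\Delta|+2(a+b)\big)'\le-\min(\theta,1)|\Delta|-(3\mu-1)(a+b).$$

Thus |Δ| is integrable. It is also Lipschitz, so Δ → 0. Transfers therefore stop after a finite time, and (3) gives a, b → 0 and xᵢ → λ−1.

The laws πₙ are tight. Any limit of the stationary processes is a stationary process that converges to x* almost surely, so it equals x*.

**(b)** Put r = κn−2. Let f(d) = |d| for |d| ≥ r, and f(d) = (d²+r²)/(2r) otherwise. Then |f′| ≤ 1, and f′ is (1/r)-Lipschitz. The function F = f(nΔ)+2n(a+b) is unchanged by transfers, and each event changes nΔ by ±1. With 𝓛 the generator and Θ the total event rate,

$$\mathcal LF\le-nf'(n\Delta)\big(g(x_2)-g(x_1)\big)-(3\mu-1)n(a+b)+\frac{\Theta}{2r}. \tag{4}$$

The first term is nonpositive. In steady state E𝓛F = 0 and EΘ = 4λn. This proves (b).

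**(c)** Let B = 2/(3μ−1) ≥ 1, and consider the nonnegative function n(x₁+x₂+2)+BF. Its first summand has drift −2n(1−λ)+I+cn(a+b), where I is the number of idle servers.

Suppose Q₁+Q₂ > 2κn. Then either I = 0 or |nΔ| > r. In both cases the first term of (4) equals −I. Since Θ ≤ 4n, the total drift is at most −2n(1−λ)+2nB/r < 0. Foster's criterion applies, and the empty state is reachable from every state. ∎

## 4. Proof of Theorem 3(a) and (b)

### 4.1 The half-cycle map is monotone

Put β = μ−θ. A half-cycle begins with a sharing phase of length t, during which a(s) = 1−(1−α)e^{−s} and b(s) = τe^{−μs}. Let A = a(t), so that t = log((1−α)/(1−A)). Solving (1) gives D = R(α,A), where

$$R=\kappa e^{\theta t}+R_0,\qquad R_0(\alpha,A)=\int_0^te^{\theta s}\big(1+\mu+c(1-\alpha)e^{-s}-c\tau e^{-\mu s}\big)\,ds .$$

The integrand is at least 2μ, so ∂R/∂A > 0, and R → ∞ as A → 1.

Next comes a waiting phase of length T = μ⁻¹ log(A/τ). Put P = t+T. After reflection, the next starting point is

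$$\alpha_{\rm new}=\tau e^{-\mu P},\qquad D_{\rm new}=N(T)(\tau-\alpha_{\rm new})-\kappa e^{-\theta T},\qquad N(T)=c\int_0^Te^{\beta s}ds. \tag{5}$$

The durations w = (P,T) thus determine the next durations Φ(w) = (P̂,T̂). Writing now α = τe^{−μP} and Â = τe^{μT̂}, they are given by

$$\frac{R(\alpha,\hat A)+\kappa e^{-\theta T}}{\tau-\alpha}=N(T),\qquad \hat P=\hat T+\log\frac{1-\alpha}{1-\hat A}. \tag{6}$$

The domain of Φ consists of those w for which the first equation has a solution Â > τ. Endless solutions correspond to orbits that remain in the domain.

**Lemma 4.** All four entries of DΦ are positive. If w is in the domain, so is every coordinatewise larger point.

*Proof.* Fix A ∈ [τ,1). Using 1−α = (1−A)eᵗ, we find

$$-\frac{\partial R}{\partial\alpha}=\frac c{1-\theta}+\frac{e^{-(1-\theta)t}}{1-A}\Big[\theta\kappa+1+\mu-c\tau e^{-\mu t}-\frac{c\theta(1-A)}{1-\theta}\Big].$$

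The t-derivative of the right side has the sign of

$$-(1-\theta)(\theta\kappa+1+\mu-c\tau e^{-\mu t})+c\theta(1-A)+c\mu\tau e^{-\mu t}\le-2\mu c+c(\theta+\mu)<0 .$$

So R is concave in α on [0,τ]. Consequently R+(τ−α)∂R/∂α ≥ R(τ,A) > 0, and R/(τ−α) has a positive α-derivative.

The left side of the first equation in (6) therefore decreases in P and T and increases in Â. The right side increases in T. This gives the claim about the domain, and shows that Â has positive derivatives in P and T. The second equation gives the same for P̂. ∎

### 4.2 Proof of (a)

Consider an endless orbit wⱼ = (Pⱼ,Tⱼ). By (5), κ < τN(Tⱼ) ≤ 1/μ. So for some T_min > 0, and all half-cycles after the first,

$$T_{\min}\le T_j\le\mu^{-1}\log(1/\tau),\qquad D_j\le1/\mu,\qquad t_j\le 1/(2\mu^2). \tag{7}$$

The bounds on Tⱼ also hold for the first half-cycle.

If two consecutive points of the orbit are ordered, Lemma 4 makes the orbit monotone from then on. Otherwise the increments of P and T always have strictly opposite signs. By (6), P_{j+1} is an increasing function of Pⱼ and T_{j+1}. If an increment of P and the following increment of T had the same sign, the following increment of P would have that sign too, which is excluded. So the signs never change.

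In either case both coordinates are eventually monotone. By (7) the orbit converges to a fixed point of Φ, and a fixed point is a mirror-symmetric cycle.

To find the fixed points, take P > 0 and put α = τe^{−μP}. Let t = t(P) > 0 be the unique root of

$$1-(1-\alpha)e^{-t}=\tau e^{\mu(P-t)}=:A .$$

Put T = P−t and

$$K(P)=\frac{N(T)(\tau-\alpha)-R_0(\alpha,A)}{e^{\theta t}+e^{-\theta T}} . \tag{8}$$

Note that K(P) > 0 forces T > 0. The fixed points are exactly the points w(P) = (P,T) with K(P) = κ. The function K is continuous, tends to 0 as P ↓ 0, and is negative for large P. This proves (a). ∎

### 4.3 The shape of K

**Proposition 5.** Let τ ≤ 1/8. The set {K > 0} is an interval, possibly empty, and K″ < 0 at every critical point in it.

*Proof.* Put

$$\rho=\theta/\mu,\quad z=e^{-\mu P},\quad \omega=z^\rho,\quad y=z^2e^{-ct},\quad \sigma=1-cA,\quad \nu=\frac{1-z/\omega}{1-\rho}.$$

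Then α = τz, Ae^{μt} = τ/z and Ay = αe^{−t}. Convexity of the exponential gives ν ≤ log(1/z) and ων ≤ 1−z.

A dot denotes μ⁻¹ d/dP. Differentiating the equation for t gives

$$\eta:=\frac{dt}{dP}=\frac{\mu A(1+y)}\sigma,\qquad \frac{\dot\eta}\eta=\frac{1-y}{1+y}+\frac A\sigma\big[c(1-\eta)-\mu-y\big]. \tag{9}$$

Here 0 < η < 1, because μα < 1−α. So T increases with P and is positive.

**Step 0: two identities.** Let u(s) = μ+c(1−α)e^{−s} be the transfer rate in the sharing phase, and let γ₀ = c+2β. For κ ≥ 0 and an auxiliary parameter γ ∈ (0,γ₀], define ψ = ψ_{γ,κ}(P) by

$$\beta\psi=(e^{\theta t}+e^{-\theta T})\big(cA(1-z)-\beta\kappa\big)-\gamma\int_0^te^{\theta s}u(s)\,ds .$$

During a half-cycle, Z = βΔ−c(a−b) satisfies Z′ = −θZ−γ₀u. Also Z(t) = βκ−cA(1−z), and Z(0)+Z(P) = β(D−D_new). It follows that

$$\psi_{\gamma_0,\kappa}=D_{\rm new}-D=(e^{\theta t}+e^{-\theta T})(K-\kappa).$$

Define

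$$m=\frac{\mu(\gamma-c)}{c\beta\omega}\le m_0=\frac{2\mu}{c\omega},\qquad k=\frac{\mu\kappa}{cA},\qquad H=(1+1/\omega)\eta,\qquad L=1-z+\rho k,$$

$$e_1=\frac{\gamma\mu z^2}{c\beta\omega}\int_0^tce^{-cs}(e^{\beta(t-s)}-1)\,ds,\qquad e_2=\frac{\gamma\mu z}{c\beta\omega\tau}\int_0^te^{\mu s}u(s)(e^{\beta(t-s)}-1)\,ds,$$

and Y = zν−mz²−e₁. Note that m = m₀ when γ = γ₀. Direct calculation gives

$$\int_0^te^{\mu s}u\,ds=Ae^{\mu t}(1-z^2),\qquad \frac d{dP}\big[A(1-z)\big]=\mu A\big(1-\eta(1-z)\big),$$

$$\frac d{dP}\int_0^te^{\theta s}u\,ds=\mu Ae^{\theta t}\Big[1+z^2+z^2\int_0^tce^{-cs}(e^{\beta(t-s)}-1)\,ds\Big].$$

Substituting these, we obtain

$$\psi=\frac{cA}\mu e^{-\theta T}\big[(1-z)\nu-m(1-z^2)-e_2-k(1+1/\omega)\big], \tag{10}$$

$$\frac{d\psi}{dP}=cAe^{-\theta T}\,\Gamma,\qquad \Gamma=L(1-H)-m+Y . \tag{11}$$

Let J = {P : m₀ < ν/(1+z)}. This is an interval, because ων is concave in z. By (10) it contains {K ≥ 0}. On J, the bound ων ≤ 1−z gives c−2μ > z, and in particular c > 2/3. Put

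$$J'=J\cap\{z<0.41\},\qquad \bar\eta=\max\Big(\frac12,\ \frac{1+z}2-\frac\mu c\Big).$$

**Step 1: on J′, the inequality η ≤ η̄ implies η̇/η > z/(1−z).** Indeed,

$$c(1-\eta)-\mu\ge\min\big(z/2,\ (1-z)/3\big)>z^2\ge y .$$

So (9) gives η̇/η ≥ (1−z²)/(1+z²). This exceeds z/(1−z) because z < √2−1.

Since η̄ is nonincreasing in P, the function η−η̄ is strictly increasing near every point of J′ where it is nonpositive. Hence, if η ≤ η̄ at a point of J′, the same holds at all earlier points of J′.

**Step 2: if γ = γ₀ and Γ ≥ 0, then η ≤ η̄ and H−1 ≤ z/ω.** This is clear if H ≤ 1. If H > 1, then (11) gives (1−z)(H−1) ≤ zν−m₀. Hence H+m₀ ≤ 1+z/ω, and

$$\eta+\frac\mu c\le\frac{\omega(H+m_0)}{1+\omega}\le\frac{\omega+z}{1+\omega}\le\frac{1+z}2 .$$

**Step 3: if P ∈ J and ψ = Γ = 0, then P ∈ J′.** We have e^{μs}u(s) ≥ c(1−z)e^{−cs}, so e₁ ≤ ze₂/(1−z). With ψ = 0, equation (10) then gives

$$Y\ge zm+z\tilde k,\qquad \tilde k=\frac{k(1+1/\omega)}{1-z}. \tag{12}$$

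If H < 1, then (1−z)(1−H) ≤ m−Y ≤ (1−z)m₀. So H+m₀ ≥ 1 in all cases. By (9), H ≤ m₀cA(1+y)/σ. These two inequalities give σ ≤ m₀(1+cAy), and therefore

$$1-\frac\tau z\le\frac{1+\tau z}{1+z}\log\frac1z .$$

If τ ≤ 1/8 and z ≥ 0.41, the left side exceeds 0.69 and the right side is below 0.67. So z < 0.41.

**Step 4: suppose also that η ≤ η̄, and that γ = γ₀ or κ = 0. Then Γ̇ < 0.** We have

$$\dot m=\rho m,\quad \dot L=z-\rho k(1-\eta),\quad \dot\nu=1-(1-\rho)\nu,\quad \dot H=H\dot\eta/\eta+\rho(H-\eta).$$

The integral in e₁ increases with t, so Ẏ ≤ z−(2−ρ)Y. Using m−Y = L(1−H), we get

$$\dot\Gamma\le z(2-H)-2Y-\rho k(1-\eta)(1-H)-L\big(H\dot\eta/\eta+\rho(1-\eta)\big).$$

The same relation turns (12) into (1−z)Y ≥ zL(1−H)+zk̃. Therefore

$$\dot\Gamma\le H\Big(z-(1-z)\frac{\dot\eta}\eta\Big)-\Big[\frac{2z\tilde k}{1-z}-\rho k(H-1)\Big(1-\eta+\frac{2z}{1-z}\Big)\Big].$$

The first term is negative by Step 1. The square bracket is nonnegative if k = 0 or H ≤ 1. Otherwise γ = γ₀, and Step 2 bounds its subtracted term by 2zk/(ω(1−z)) ≤ 2zk̃/(1−z). So Γ̇ < 0.

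**Step 5: conclusion.** At a critical point with K > 0, take γ = γ₀ and κ = K(P). Steps 2–4 give K″ < 0.

Suppose that K(P₁) > 0 and K(P₃) > 0, but K ≤ 0 somewhere in (P₁,P₃). Then [P₁,P₃] ⊂ J. Let P₂ be the last zero of K before P₃. Since K′(P₂) ≥ 0, Step 2 with κ = 0 gives η ≤ η̄ at P₂.

Let γ(P) > 0 be the value of γ for which the formula defining ψ_{γ,0}(P) vanishes. Then γ(P) > γ₀ exactly when K(P) > 0. The minimum of γ(·) over [P₁,P₃] is thus some γ ≤ γ₀, attained at some P₀ ∈ (P₁,P₂].

For this γ, the function ψ_{γ,0} has a local minimum at P₀, with value 0. Step 3 gives P₀ ∈ J′, and hence P₂ ∈ J′. Step 1 then gives η ≤ η̄ at P₀. By Step 4, ψ_{γ,0}″(P₀) < 0, a contradiction. ∎

### 4.4 Proof of (b)

By Proposition 5, the equation K = κ has one root if κ = κ_c. If κ < κ_c it has two roots P₋ < P₊, with K′(P₋) > 0 > K′(P₊). Write w± = w(P±).

At the point w(P), equation (6) reads R(α,Â)−R(α,A) = ψ_{γ₀,κ}(P). Differentiating at a root shows that both coordinates of (DΦ−I)w′(P) have the sign of K′(P). The vector w′(P) = (1,1−η) is positive. Pairing with the positive left Perron eigenvector of DΦ shows that the spectral radius is above 1 at w₋ and below 1 at w₊. This proves the stability statements.

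Two strictly ordered orbits cannot both converge to w₋. If they did, the pairing of their positive difference with that eigenvector would eventually grow geometrically.

Now fix α. The first pair of durations is strictly increasing in D, and exceeds w₊ for large D. For D near κ the first half-cycle is not completed. By Lemma 4, the values of D giving endless solutions form a half-line. It contains its endpoint D*, by continuity and the uniform bound Tⱼ ≥ T_min.

The basin of w₊ is open, so the orbit from D* must converge to w₋. By the previous paragraph, the orbits from all larger D converge to w₊. ∎

## 5. Proof of Theorem 2 and Theorem 3(c)

Fix μ < 1/3. Since c/(2μ) > 1, we can choose Λ ∈ (1,2] and h* ∈ (0,1/4] such that

$$\frac c\mu(1-e^{-h/2})\ge\Lambda^2h\qquad(0\le h\le h_*). \tag{13}$$

Put δ = τ^{2/3} and S = τ^{−1/2}, so that δS = τ^{1/6}. Constants C depend only on μ, and τ₀ is chosen last. Lemmas 6–8 use only the weaker bound κ ≤ 2δ on κ.

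We will show that the oscillation can be started with probability at least e^{−Cnδ}, while a half-cycle fails with probability at most Ce^{−n√τ/C}. The theorem follows because δ is much smaller than √τ.

### 5.1 Preliminary estimates

Let ζ be the first time at which θ(Q₁+Q₂) > 8n. Before ζ the total event rate is at most 12n. Let 𝒩(t) be the largest oscillation on [0,t] of the compensated event counts divided by n. The exponential martingale inequality gives

$$\Pr\big(\mathcal N(t\wedge\zeta)>\varepsilon\big)\le Ce^{-n\varepsilon^2/(Ct)}\qquad(\varepsilon\le1\le t). \tag{14}$$

If θt ≤ 1, integration by parts bounds integrals of e^{θs} against these martingales by C𝒩(t).

Consider at most n customers in service at rate μ, and put j = ⌊τn⌋+1. The probability that more than τn of them remain after time S−3 is at most

$$\binom nj e^{-\mu(S-3)j}\le\Big(\frac e\tau e^{-\mu(S-3)}\Big)^j\le e^{-\mu n\sqrt\tau/2}. \tag{15}$$

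Write x_min = min(x₁,x₂).

**Lemma 6.** For any arrival rate λ, if θ ≤ 1 and θt ≤ 1, then

$$e^{\theta t}x_{\min}(t)\ge x_{\min}(0)+(\lambda-1)\int_0^te^{\theta s}ds-C\big(\mathcal N(t)+1/n\big).$$

*Proof.* Put ξᵢ(t) = e^{θt}xᵢ(t)−(λ−1)∫₀ᵗe^{θs}ds. Since g(x) ≤ θx, equation (3) shows that ξᵢ is nondecreasing apart from transfers and martingale terms. Transfers cancel in the sum, so ξ₁+ξ₂ ≥ 2x_min(0)−C𝒩(t) on [0,t].

Let s be the supremum of the times in [0,t] at which x₁ ≥ x₂, or 0 if there are none. Then ξ₁(s) ≥ x_min(0)−C(𝒩(t)+1/n). No class-1 customer is transferred in (s,t], so ξ₁(t) ≥ ξ₁(s)−C𝒩(t). The same argument applies to ξ₂. ∎

### 5.2 One noisy half-cycle

Define

$$G(h,q)=\{x_{\min}\ge q\}\cap\big(\{\Delta\ge h,\ b\le\tau\}\cup\{\Delta\le-h,\ a\le\tau\}\big).$$

**Lemma 7.** There is C₀ = C₀(μ) with the following property. Let C₀δ ≤ h ≤ h* and 1 ≤ q ≤ 3, and start in G(h,q). Outside an event of probability at most Ce^{−nh²√τ/C}, either ζ ≤ S, or x_min ≥ 1/2 on [0,S] and there is a time t ≤ S with

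$$X(t)\in G\big(\Lambda h,\ q+h/4-\tau^{1/7}\big),\qquad \int_0^t(a+b)\,ds\ge h. \tag{16}$$

*Proof.* By symmetry assume Δ(0) ≥ h and b(0) ≤ τ. Put ε = h/C₀. By (14) and (15) we may assume that ζ > S, that 𝒩(S) ≤ ε, and that at most τn of the class-2 customers in pool 1 at time 3 remain at time S.

Errors of size C(δ+ε) are an arbitrarily small multiple of h once C₀ is large. Lemma 6 gives x_min ≥ 1/2 on [0,S], so (C3) applies throughout.

Let t₁ be the first time at which Δ ≤ κ. Until t₁, every server who becomes free takes a class-2 customer. The drifts of a, x₁ and Δ are then

$$1-a,\qquad \lambda-\theta x_1,\qquad -\theta\Delta-2+c(a+b). \tag{17}$$

If t₁ > 2, these give Δ(1) ≥ 1−τ−Cε, x₁(1) ≥ q+1/2 and ∫₀¹a ≥ e⁻¹−Cε. So (16) holds at t = 1.

Suppose t₁ ≤ 2. Then (17) gives t₁ ≥ h/2−C(δ+ε), and hence

$$a(t_1)\ge1-e^{-h/2}-C(\delta+\varepsilon)\ge h/3>\tau,\qquad x_{\min}(t_1)\ge q+h/3. \tag{18}$$

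Let t₂ be the first time after t₁ at which a ≤ τ. No class-1 customer is transferred up to t₂∧S. On that interval, therefore, b ≤ τ and μ∫b ≤ τ+Cε. Class-2 transfers only decrease Δ. So for t₁ ≤ t ≤ t₂∧S, equation (3) gives

$$e^{\theta(t-t_1)}\Delta(t)\le-c\int_{t_1}^ta\,ds+C(\delta+\varepsilon). \tag{19}$$

By (3) and (18), a ≥ h/10 on [t₁,t₁+1]. So (19) shows that Δ < 0 from time t₁+1 until t₂∧S. No class-2 customer enters pool 1 during that period. Our assumption about the customers present at time 3 now gives t₂ ≤ S.

By (3), μ∫_{t₁}^{t₂}a ≥ a(t₁)−τ−Cε. Together with (13) and (18), this gives

$$c\int_{t_1}^{t_2}a\,ds\ge\Lambda^2h-C(\delta+\varepsilon).$$

Since θS ≤ τ^{1/6}, (19) yields Δ(t₂) ≤ −Λh. Finally, Lemma 6 applied from t₁ gives x_min(t₂) ≥ q+h/4−CδS. So (16) holds at t₂. ∎

The same calculation applies to the reduced system (1), with ε = 0 and no condition on the queues or on t₁. It gives:

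> **(★)** Let C₀δ ≤ h ≤ h*. A solution of (1) starting with Δ ≥ h and b ≤ τ has a > τ when Δ reaches κ. When a next returns to τ, we have Δ ≤ −Λh, and the integral of a up to that time is at least h.

In particular, every D ≥ C₀δ gives an endless solution. Taking κ = 2δ in Theorem 3(a) shows that κ_c ≥ 2δ. For κ ≤ δ there are thus exactly two cycles, and by Theorem 3(b) the inner one has D ≤ C₀δ < h*.

### 5.3 Starting the oscillation

Put G* = G(h*,2).

**Lemma 8.** From any state, with probability at least e^{−Cnδ}, either ζ ≤ 2/δ or the chain visits G* by time 2/δ.

*Proof.* We use four stages and the strong Markov property. In each stage, reaching ζ counts as success.

*Fill the queues.* Change both arrival rates to λ̃n, where λ̃ = 1+13δ, during [0,1/δ]. Estimate (14) still holds, and x_min(0) ≥ −1. By Lemma 6, the modified chain has x_min(1/δ) ≥ 11/e > 4 with probability at least 1/2. Under the original law, the likelihood ratio has second moment

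$$\exp\big(2n(\tilde\lambda-\lambda)^2/(\lambda\delta)\big)\le e^{Cn\delta}.$$

By Cauchy–Schwarz, the original chain succeeds with probability at least e^{−Cnδ}/4.

*Wait for a release.* While both queues are positive, (C3) allows no transfer outside G(0,0). The chain is in G(0,0) at the latest when both a and b are at most τ. By (14), (15) and Lemma 6, it reaches G(0,3) within time S with probability at least 1/2.

*Create a gap.* Say Δ ≥ 0 and b ≤ τ. Require the next j = ⌈C₀δn⌉ events to be class-2 arrivals, all within time 1. This has probability at least 24^{−j}/2. It leads to G(C₀δ,3).

*Amplify.* Apply Lemma 7 at most C log(1/τ) times, multiplying h by Λ each time until it reaches h*. The total loss in q is at most Cτ^{1/7}log(1/τ) ≤ 1. Since nδ²√τ ≥ τ^{−1/15}, the total failure probability is at most 1/2.

The total time is at most 1/δ+CS log(1/τ) ≤ 2/δ. ∎

### 5.4 Proof of Theorem 2(a) and (b)

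Suppose a stationary law exists, and start the chain from it. Put ℓ = n√τ and t* = e^{ℓ/C₁}, where C₁ is a large constant. Note that ℓ ≥ τ^{−1.4}. We exclude three events.

1. *The time ζ is at most t\*+3S.* This is impossible if θ = 0. If θ > 0, the Poisson bound gives πₙ(Q₁+Q₂ ≥ 7n/θ) ≤ e^{−3n}. Arrivals have total rate at most 2n, so the event has probability at most (1+2n(t*+3S))e^{−3n}.

2. *Neither ζ nor G\* is reached by time t\*.* By Lemma 8, this has probability at most exp(−⌊δt*/2⌋e^{−Cnδ}). Since nδ = τ^{1/6}ℓ, this is at most e^{−ℓ} for small τ.

3. *The oscillation fails.* After the first visit to G*, apply Lemma 7 repeatedly with h = h* and q = 2, restarting at the first time that (16) holds. Each success returns the chain to G* and takes time between h*/2 and S. So Ct* applications suffice to pass time t*+2S. The probability that one of them fails is at most Ct*e^{−ℓ/C}.

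For C₁ large and then τ₀ small, these probabilities sum to at most e^{−ℓ/C}. Shift the window [t*, t*+2S] to [0,2S] by stationarity. We conclude that, with probability at least 1−e^{−ℓ/C},

$$x_{\min}\ge\tfrac12\ \text{on }[0,2S],\qquad X\text{ visits }G_*\text{ in }[0,S],\qquad \int_0^{2S}(a+b)\,ds\ge h_*. \tag{20}$$

This proves the first claim of (b). It also gives E(a+b) ≥ h*√τ/4.

An integrable increment of a stationary process has mean zero, as one sees by truncation. Applying this to x₁+x₂ in (3), we get

$$\frac\theta nE(Q_1+Q_2)\ge cE(a+b)-2(1-\lambda)\ge\frac{ch_*\sqrt\tau}4-2\delta\ge\frac{\sqrt\tau}C, \tag{21}$$

where the left side is read as 0 if θ = 0. For θ = 0 this is a contradiction, which proves (a). For θ > 0 the left side is 2λ times the abandonment fraction, which completes (b). ∎

### 5.5 Proof of Theorem 2(c)

Take any subsequential limit of the stationary processes. It is stationary. By (20) it has x_min ≥ 1/2 at all times, and it visits the closed set G*.

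By (C3), the limit has U′ = 1−ca on {Δ>κ, b<τ}, and U′ = 0 on {Δ<κ} ∪ {b>τ}. The symmetric statements hold for V. These facts determine the path from G* onwards, as follows.

Say Δ ≥ h* and b ≤ τ. Then b falls below τ at once, and the sharing phase of (1) follows. When Δ reaches κ, (★) gives a > τ > b. As long as a > τ, we have Δ′ < 0 wherever Δ ≥ 0, whatever U′ is. The waiting phase of (1) therefore follows. By (★) it ends with Δ ≤ −Λh*, and the argument repeats.

The path is thus an endless solution with D ≥ h* in every half-cycle. By Theorem 3 it converges to a cycle. That cycle is the outer one, because the inner one has D < h*.

The law of the distance from X(t) to this cycle does not depend on t, so the distance is zero. The only invariant law of the flow on a periodic orbit is the uniform-phase law. This identifies the limit.

By (7), a half-cycle lasts at most C log(1/τ). By (★), the integral of a+b over it is at least h*. The first inequality in (21) now gives the limiting abandonment bound. ∎

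### 5.6 Proof of Theorem 3(c)

Take τ small, δ/2 < κ < δ, τ < 1−λ < 2τ and 0 < θ < τ. These parameters satisfy the assumptions of [1], and by §5.2 there are two cycles.

In each half-cycle of either cycle, Δ falls from 0 to below −κ while Δ′ ≥ −ca. Hence c∫a ≥ κ over the half-cycle. By (7), the time average of c(a+b) is at least δ/(C log(1/τ)). By (2), the time average of x₁+x₂ is then at least

$$\frac1\theta\Big(\frac{\delta}{C\log(1/\tau)}-4\tau\Big)\ge\frac{\tau^{-1/3}}{2C\log(1/\tau)} .$$

On a periodic solution, θ(x₁+x₂) is a weighted average of past values of 2(λ−1)+c(a+b). So |(x₁+x₂)′| ≤ 2, and x₁+x₂ stays within C log(1/τ) of its average. Also |Δ| ≤ C. For small τ, both queues (x₁+x₂±Δ)/2 are therefore strictly positive on both cycles. ∎
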